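# The list color function threshold of graphs and uniform hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a constant factor, how large $k$ must be for constant lists to minimize the number of $k$-list colorings of every $r$-uniform hypergraph with $m$ edges. For each fixed $r\ge2$ the answer is $\Theta\big((m/\ln m)^{1/(r-1)}\big)$. The best previous general upper bound was $m-1$. The case $r=2$ answers two questions of Kaul, Kumar, Mudrock, Rewers, Shin and To. We also prove the conjecture of Dong and Zhang that $O(n)$ colors suffice for every uniform hypergraph on $n$ vertices, and we lower the degree bound for graphs from $23.41\Delta$ to $4.4\Delta$.

## 1. Introduction

A *$k$-assignment* $L$ of a hypergraph $H=(V,E)$ gives each vertex a list of $k$ colors. Let $P(H,L)$ count the colorings from these lists with no monochromatic edge. A constant assignment gives the chromatic polynomial $P(H,k)$. The minimum over all $k$-assignments is the *list color function* $P_\ell(H,k)$. Kostochka and Sidorenko [9] asked when the two agree.

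Let $\tau(H)$ be the least $k\ge\chi(H)$ such that $P_\ell(H,k')=P(H,k')$ for all $k'\ge k$. Let $\tau_r(m)$ be the maximum of $\tau(H)$ over $r$-uniform hypergraphs with at most $m$ edges.

**Previous results.** Write $n$, $m$ and $\Delta$ for the number of vertices, the number of edges and the maximum degree.

- For graphs, equality holds for large $k$ (Donner [4]), for $k>n^{10}$ (Thomassen [11]), for $k>1.135(m-1)$ (Wang, Qian and Yan [12]), and for $k\ge m-1$ (Dong and Zhang [2]). Zhang and Dong [15] recently proved it for $k\ge23.41\Delta$.
- Kaul et al. [7] proved $\tau_2(m)=\Omega(\sqrt m)$. They asked for the asymptotic behavior of $\tau_2(m)$, and of the maximum of $\tau(G)-\chi_\ell(G)$ over graphs with at most $m$ edges. Here $\chi_\ell$ is the list chromatic number.
- For uniform hypergraphs, equality holds for $k>1.135(m-1)$ (Wang, Qian and Yan [13]) and for $k\ge m-1$ (Dong and Zhang [3]). A bound of order $m/\ln m$ is known when any two edges share at most $r-2$ vertices [14]. Dong and Zhang [3, Conjecture 1] conjectured that $k\ge cn$ suffices, for an absolute constant $c$.

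**New results.** Call $H$ *$k$-strict* if $P(H,L)>P(H,k)$ for every $k$-assignment $L$ that is nonconstant on some edge. Then $P_\ell(H,k)=P(H,k)$. If $H$ is also connected, only constant assignments attain the minimum.

**Theorem 1.** For every $r\ge2$ there is $k_0$ such that the following hold for all $k\ge k_0$.

(a) Every $r$-uniform hypergraph with at most $\frac15k^{r-1}\ln k$ edges is $k$-strict.

(b) Some $r$-uniform hypergraph $H$ with at most $5k^{r-1}\ln k$ edges has $P_\ell(H,k)<P(H,k)$.

The hypergraphs in (a) are $k$-colorable by Lemma 6. Hence, for fixed $r$ and $m\to\infty$,
$$
(1-o(1))\left(\frac{(r-1)m}{5\ln m}\right)^{1/(r-1)}\le\tau_r(m)\le(1+o(1))\left(\frac{5(r-1)m}{\ln m}\right)^{1/(r-1)}.
$$
For $r=2$ the example in (b) is a graph $K_{3,l}$, which has $\chi_\ell\le4$. So both functions in the questions of [7] are $\Theta(m/\ln m)$.

**Theorem 2.** Every graph of maximum degree $\Delta$ is $k$-strict for $k\ge4.4\Delta$.

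**Theorem 3.** For every $r\ge2$, every $r$-uniform hypergraph on $n$ vertices is $k$-strict for $k\ge10n$.

Theorem 3 proves the Dong–Zhang conjecture. The linear order in Theorems 2 and 3 is necessary: for $t\ge2$, the complete $t$-partite graph with parts of size three is not $t$-choosable [8].

**Method.** In the range of Theorem 1(a), edges can overlap so heavily that $P(H,L)/P(H,k)-1$ is superpolynomially small. We therefore work with whole color classes instead of edge subsets. If the color classes of a random coloring were independent of each other, the inequality would follow from Finner's generalization of Hölder's inequality [6]. We show that the deficit in Finner's inequality also controls the error caused by their dependence. A tiny deficit forces the hypergraph to be nearly a product (Section 4). For any larger deficit, we use its concavity to extrapolate from real probability measures to an exact complex integral for $P(H,L)$ (Section 5).

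We use three standard tools.

- *Harris's inequality* [1]: decreasing events are positively correlated under a product measure.
- *The Local Lemma* [1]: if $x_i\in[0,1)$ and $\Pr(A_i)\le x_i\prod_{j\sim i}(1-x_j)$ in a dependency graph, then with probability at least $\prod_i(1-x_i)$ no $A_i$ occurs.
- *Biased hypercontractivity*, stated in (4) below.

## 2. Proof of Theorem 1(b)

Put $N=k^{r-1}$ and $t=\lceil0.55N\ln k\rceil$. Take three *hubs* $x_1,x_2,x_3$ and three groups of $t$ *blocks* each. The blocks are pairwise disjoint $(r-1)$-sets of new vertices. The edges are all unions of one hub and one block, so there are $9t\le5N\ln k$ of them.

Give $x_j$ and every vertex in group $j$ the list $\{1,\dots,k+1\}\setminus\{j\}$. We compare this assignment $L$ with the constant list $\{2,\dots,k+1\}$.

Suppose the hubs use $a$ distinct colors greater than $3$ and $b$ distinct colors at most $3$. Under $L$, a block in group $j$ then has $N-n_j$ valid colorings, where $n_j\ge1$ counts the distinct hub colors other than $j$. Since $n_1+n_2+n_3=3a+2b$, the number of extensions is at most
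$$
(N-1)^{3t}\gamma^{3a+2b-3},\qquad \gamma=e^{-t/N}\le k^{-0.55}.
$$
No color at most $3$ lies in all three hub lists, so $b\ge1$ implies $a+b\ge2$. The hub colorings with $b\ge1$ therefore contribute
$$
(N-1)^{3t}\,O(\gamma+k\gamma^2+k^2\gamma^5)=o\big((N-1)^{3t}\big)
$$
to $P(H,L)$. Those with $b=0$ contribute equally under both assignments. Under the constant assignment, coloring all hubs $2$ or all hubs $3$ contributes a further $2(N-1)^{3t}$. Thus $P(H,L)<P(H,k)$. ∎

## 3. The Finner deficit

In Sections 3–5, $r$ is fixed, $k$ is large, $m\le\frac15k^{r-1}\ln k$, and $L$ is nonconstant on some edge. Implied constants depend only on $r$ unless indicated. We delete isolated vertices. Then $n$ and the total number of colors are both at most $k^{O(1)}$.

Put $p=1/k$ and $V_c=\{v:c\in L(v)\}$. Let $\mu$ be the law of a random subset of $V$ containing each vertex independently with probability $p$. Define
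$$
g(X)=\mathbf 1[X\text{ contains no edge}],\qquad g_c(X)=g(X\cap V_c).
$$
Color the vertices independently and uniformly from their lists, and let $X_c$ be the class of color $c$. Then
$$
Q(L):=P(H,L)/k^n=\mathbb E\prod_c g_c(X_c).
$$
Let $L_0$ be a constant assignment. For $L_0$ there are $k$ colors, each with $V_c=V$ and $g_c=g$. We must prove $Q(L)>Q(L_0)$.

For $F:2^V\to\mathbb R$ and $y\in\mathbb C^V$, write
$$
F[y]=\sum_XF(X)\prod_{v\in X}y_v\prod_{v\notin X}(1-y_v)=\sum_S\widehat F(S)\,\xi^S,\qquad \xi_v=\frac{y_v-p}{\sqrt{p(1-p)}}.
$$
Here $\xi^S=\prod_{v\in S}\xi_v$, and the $\widehat F(S)$ are the Fourier coefficients under $\mu$. Parseval's identity says $\sum_S\widehat F(S)^2=\mathbb E_\mu F^2$. Put $\mathbf p=(p,\dots,p)$.

Let $U_1,\dots,U_s$ be a partition of $V$ with $L$ constant on each part. Let $\omega=\bigotimes_i\omega_i$, where $\omega_i$ is a probability measure on subsets of $U_i$. The *deficit* is
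$$
W(\omega)=\prod_c(\mathbb E_\omega g_c)^{1/k}-\mathbb E_\omega g.
$$
For the partition into singletons we write $W(y)=\prod_cg_c[y]^{1/k}-g[y]$, where $y\in[0,1]^V$. Put $w=W(\mu)=W(\mathbf p)$.

**Lemma 4.** $W$ is nonnegative and concave in each $\omega_i$ separately. If $\omega_i\ge\zeta_i\mu_i$ for all $i$, where $\zeta_i\ge0$ and $\mu_i$ is the marginal of $\mu$ on $U_i$, then $W(\omega)\ge w\prod_i\zeta_i$.

*Proof.* Only the $k$ factors indexed by the list of $U_i$ depend on $\omega_i$. A geometric mean of $k$ nonnegative affine functions is concave, and $\mathbb E_\omega g$ is affine in $\omega_i$. This proves concavity. At a point mass, $W\ge0$ because $g(X)=1$ implies $g_c(X)=1$ for all $c$. So $W\ge0$ everywhere. For the last claim, write $\omega_i=\zeta_i\mu_i+(1-\zeta_i)\omega_i'$ and apply concavity and nonnegativity one part at a time. ∎

**Lemma 5.** For each color $a$ there is a $0/1$ function $h_a$, depending only on $X\setminus V_a$, such that $\mu(g\ne g_ah_a)\le2kw$. Moreover $w>0$.

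*Proof.* Let $X\sim\mu$. Let $y$ equal $p$ on $V_a$ and the indicator of $X$ elsewhere. Put $\alpha=g_a[\mathbf p]>0$ and write $g[y]=\alpha t$, so that $0\le t\le1$.

Apply the proof of Lemma 4 to the coordinates in $V_a$ and the colors other than $a$. It gives $\prod_{c\ne a}g_c[y]^{1/(k-1)}\ge g[y]$. Hence
$$
W(y)\ge\alpha(t^{1-1/k}-t)\ge\alpha t(1-t)/k.
$$
Set $h_a=\mathbf 1[t\ge1/2]$. Given $X\setminus V_a$, the probability that $g\ne g_ah_a$ is $\alpha\min(t,1-t)\le2kW(y)$. Separate concavity gives $\mathbb EW(y)\le w$, which proves the first claim.

Choose an edge $e$ and a color $a$ with $\emptyset\ne e\cap V_a\ne e$. If $w=0$, then $g=g_ah_a$ everywhere. Proper subsets of $e$ contain no edge, so $g_a(e)=1$ and $h_a(e)=h_a(e\setminus V_a)=1$. This gives $g(e)=1$, a contradiction. ∎

## 4. Small deficit

We show that there is a constant $A=A(r)$ such that $w\le k^{-A}$ implies $Q(L)>Q(L_0)$. Implied constants in this section do not depend on $A$.

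**Lemma 6.** Let $q\in\{k-1,k\}$. Suppose a hypergraph has edge sizes between $2$ and $r$, and $\sum_eq^{1-|e|}=O(\ln k)$. Then a uniformly random $q$-coloring is proper with probability at least $k^{-O(1)}$.

*Proof.* Call $v$ *heavy* if $\sum_{e\ni v}q^{1-|e|}>1/(4r)$. There are $O(\ln k)$ heavy vertices, so their colors are distinct with probability at least $1/2$. Condition on any such colors.

Each edge $e$ is now monochromatic with probability at most $q^{1-|e|}$. These bounds sum to at most $1/4$ over the edges sharing a nonheavy vertex with a given edge. The Local Lemma with $x_e=2q^{1-|e|}$ gives probability at least $\prod_e(1-x_e)\ge k^{-O(1)}$. ∎

Let $U_1,\dots,U_s$ be the classes of vertices with equal lists. The next lemma is a stability statement in the spirit of [5].

**Lemma 7.** There is a hypergraph $\widetilde H$ on $V$ with the following properties.

- Each edge is nonempty, has size at most $r$, and lies in a single $U_i$.
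- $\sum_{e\in E(\widetilde H)}p^{|e|}=O(p\ln k)$.
- Let $f(X)$ indicate that $X$ contains no edge of $\widetilde H$, and put $f_c(X)=f(X\cap V_c)$. Then $\mu(f\ne g)$ and all $\mu(f_c\ne g_c)$ are at most $\eta:=k^{O(1)}w$.

*Proof.* Take independent $X,Y\sim\mu$. For $S\subseteq V$ put $Z_S=(X\cap S)\cup(Y\setminus S)$, which also has law $\mu$.

A union $S$ of two or more classes can be split into nonempty sets $S\cap V_a$ and $S\setminus V_a$ for some color $a$. Split $V$, and separately each $V_c$, recursively down to single classes. Let $\mathcal S$ consist of $\emptyset$ and the $k^{O(1)}$ sets that occur. By Lemma 5, outside an event of probability at most $k^{O(1)}w$,
$$
g(Z_S)=g_a(Z_S)h_a(Z_S)\quad\text{for all }S\in\mathcal S\text{ and all colors }a. \tag{1}
$$

Suppose (1) holds and $g(Y)=1$. Then $g_a(Y)=h_a(Y)=1$ for all $a$. When $S$ is split by $a$, it follows that $g(Z_{S\cap V_a})=g_a(Z_S)$ and $g(Z_{S\setminus V_a})=h_a(Z_S)$. The product of these two numbers is $g(Z_S)$. Likewise $g(Z_{V_c})=g_c(X)$. Therefore
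$$
g(X)=\prod_ig(Z_{U_i}),\qquad g_c(X)=\prod_{U_i\subseteq V_c}g(Z_{U_i}). \tag{2}
$$

Let the edges of $\widetilde H$ be the nonempty sets $e\cap U_i$ with $e\in E$ and $e\setminus U_i\subseteq Y$. When $g(Y)=1$, the right sides of (2) are $f(X)$ and $f_c(X)$. The expectation of $\sum_{e\in E(\widetilde H)}p^{|e|}$ is at most $rmp^r$, and $\Pr(g(Y)=0)\le mp^r=o(1)$. Markov's inequality now gives a suitable value of $Y$. ∎

By Harris's inequality, $\mu(v\in X,\ g(X)=1)\ge p(1-p^{r-1})^m\ge k^{-2}$ for every $v$. For large $A$ we have $\eta<k^{-2}$, so $\widetilde H$ has no singleton edge. Thus Lemma 6 applies to it. Since $L$ is constant on the edges of $\widetilde H$,
$$
\widetilde Q:=P(\widetilde H,L)/k^n=P(\widetilde H,k)/k^n\ge k^{-O(1)}.
$$

**Expansion around $\widetilde H$.** Let $D_c$ be the indicator of $g_c\ne f_c$. We claim that, for distinct colors $c,c'$,
$$
\mathbb E\,D_c(X_c)D_{c'}(X_{c'})\le\eta^{3/2}. \tag{3}
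$$
For $v\in V_c\cap V_{c'}$, the events $v\in X_c$ and $v\in X_{c'}$ have correlation $-1/(k-1)$. So the left side of (3) equals $\sum_S(1-k)^{-|S|}\widehat D_c(S)\widehat D_{c'}(S)$. The General Hypercontractivity Theorem [10, Chapter 10], with exponents $2$ and $4/3$, states that
$$
\sum_S\rho^{|S|}\widehat F(S)^2\le\big(\mathbb E_\mu|F|^{4/3}\big)^{3/2}\qquad\text{for }0\le\rho\le\sqrt p/3. \tag{4}
$$
Taking $\rho=1/(k-1)$ and applying Cauchy–Schwarz proves (3).

If two finite $0/1$ sequences $(g_c)$ and $(f_c)$ differ in $j$ places, then
$$
\Big|\prod_cg_c-\prod_cf_c-\sum_c(g_c-f_c)\prod_{c'\ne c}f_{c'}\Big|\le2j(j-1). \tag{5}
$$
Indeed, the left side vanishes for $j\le1$ and is always at most $j+1$.

Let $\omega_i$ be the law of one fixed color class in a uniformly random $k$-coloring of $U_i$, conditioned on the other $k-1$ classes containing no edge of $\widetilde H$. Put $\omega=\bigotimes_i\omega_i$ and
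$$
\delta_c=\frac{\mathbb E_\omega g_c}{\mathbb E_\omega f_c}-1,\qquad \delta=\frac{\mathbb E_\omega g}{\mathbb E_\omega f}-1.
$$
Given that $f_{c'}(X_{c'})=1$ for all $c'\ne c$, the class $X_c$ has law $\bigotimes_{U_i\subseteq V_c}\omega_i$. Hence
$$
\mathbb E\Big[(g_c-f_c)(X_c)\prod_{c'\ne c}f_{c'}(X_{c'})\Big]=\widetilde Q\,\delta_c.
$$
This identity, with $\delta$ in place of $\delta_c$, and inequality (3) also hold for $L_0$. In particular $|\delta_c|,|\delta|\le\eta/\widetilde Q\le k^{O(1)}w$. Taking expectations in (5) for both assignments gives
$$
Q(L)-Q(L_0)\ge\widetilde Q\Big(\sum_c\delta_c-k\delta\Big)-k^{O(1)}w^{3/2}. \tag{6}
$$

**The main term.** Both $f$ and $\omega$ factor over the classes, so $\prod_c(\mathbb E_\omega f_c)^{1/k}=\mathbb E_\omega f$. For large $A$ it follows that
$$
W(\omega)\le\frac{W(\omega)}{\mathbb E_\omega f}=\prod_c(1+\delta_c)^{1/k}-1-\delta\le\frac1k\sum_c\delta_c-\delta+k^{O(1)}w^2.
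$$

Let $\zeta_i$ be the probability that a random $(k-1)$-coloring of $\widetilde H[U_i]$ is proper. Given the distinguished color class, the condition defining $\omega_i$ holds with probability at least $\zeta_i$. So $\omega_i\ge\zeta_i\mu_i$, and Lemmas 4 and 6 give $W(\omega)\ge k^{-O(1)}w$. By (6),
$$
Q(L)-Q(L_0)\ge k^{-O(1)}w-k^{O(1)}w^{3/2}.
$$
This is positive for $0<w\le k^{-A}$ once $A$ is large enough. Fix such an $A$.

## 5. Large deficit

Now assume $w>k^{-A}$. Call a quantity *negligible* if it is $O_B(k^{-B})$ for every fixed $B$. An event holds *with overwhelming probability* if its complement has negligible probability. All estimates below are uniform in $H$, $L$ and the probability laws involved.

### 5.1. Concentration

We need a complex form of Bonami's moment inequality.

**Lemma 8.** Let the $\xi_v$ be independent complex random variables with mean zero and $|\xi_v|\le\sigma$. For every even $q\ge2$,
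$$
\Big\|\sum_Sa_S\xi^S\Big\|_q^2\le\sum_S(3q\sigma^2)^{|S|}|a_S|^2.
$$

*Proof.* We first show $\|a+b\xi_v\|_q^2\le|a|^2+3q\sigma^2|b|^2$. We may assume $a=1$. Put $\rho=\sigma|b|$. If $q\rho\ge1$, use $(1+\rho)^2\le1+3q\rho^2$. Otherwise expand $(1+b\xi_v)^{q/2}(1+\overline{b\xi_v})^{q/2}$. Its linear terms have mean zero, so
$$
\mathbb E|1+b\xi_v|^q\le(1+\rho)^q-q\rho\le1+q^2\rho^2\le(1+3q\rho^2)^{q/2}.
$$
In general, write the polynomial as $F_0+\xi_vF_1$, where $F_0,F_1$ do not involve $\xi_v$. The one-variable bound and the triangle inequality in $L^{q/2}$ give
$$
\|F_0+\xi_vF_1\|_q^2\le\|F_0\|_q^2+3q\sigma^2\|F_1\|_q^2.
$$
Induction on the number of variables finishes the proof. ∎

Call a law of $y\in\mathbb C^V$ *centered* if its coordinates are independent, have mean $p$, and satisfy $|y_v|\le k^{-0.79}$. Under such a law, Lemma 8 applies to the variables $\xi_v$ of Section 3 with $\sigma=k^{-0.28}$.

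Call a probability law *admissible* if it is at most $k^r$ times some centered law. An event that has overwhelming probability under all centered laws also has it under all admissible laws.

Write
$$
g_c[y]=g_c[\mathbf p](1+u_c),\qquad u_c=\sum_{\emptyset\ne S\subseteq V_c}a_{c,S}\xi^S,
$$
and let $\ell_c$ be the part of $u_c$ with $|S|=1$. If $V_c$ contains $m_c$ edges, then $g_c[\mathbf p]\ge1-m_cp^r$. Also $\sum_cm_c\le km$. By Parseval's identity,
$$
\sum_{c,S}a_{c,S}^2=\sum_c\Big(\frac1{g_c[\mathbf p]}-1\Big)\le2kmp^r\le\ln k. \tag{7}
$$
A nonempty set $S$ lies in at most $k$ of the sets $V_c$. So for fixed even $q$, under any centered law, Lemma 8 and Cauchy–Schwarz give
$$
\Big\|\sum_c|u_c|^2\Big\|_{q/2}\le3q\sigma^2\ln k,\qquad
\Big\|\sum_c(u_c-\ell_c)\Big\|_q\le3q\sigma^2\sqrt{k\ln k}=3qk^{-0.06}\sqrt{\ln k}.
$$

Let $\mathcal G$ be the set of $y$ at which
$$
\sum_c|u_c|^2\le k^{-0.05}\quad\text{and}\quad\Big|\sum_c(u_c-\ell_c)\Big|\le k^{-0.05}
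$$
hold both for $L$ and for $L_0$. Since $q$ is arbitrary, Markov's inequality shows that $\mathcal G$ has overwhelming probability under every admissible law.

On $\mathcal G$, using principal logarithms, define
$$
\Phi_1=\sum_c\log g_c[y],\qquad\Phi_0=k\log g[y],\qquad\Gamma=\Phi_1-\Phi_0,\qquad\Phi_\theta=\Phi_0+\theta\Gamma\quad(0\le\theta\le1).
$$
Separating the affine part at $\mathbf p$, we obtain
$$
\Phi_\theta(y)=\Phi_\theta(\mathbf p)-k\sum_v\beta_v(y_v-p)+N_\theta(y),\qquad|N_\theta|\le2k^{-0.05}. \tag{8}
$$
Here $\beta_v$ depends on $\theta$. The remainder $N_\theta$ is a convex combination of $\sum_c(\log(1+u_c)-\ell_c)$ and its analogue for $L_0$. By (7), $-\ln k\le\Phi_\theta(\mathbf p)\le0$.

**Lemma 9.** We have $\frac12k^{-1/5}\le1-\beta_v\le1$ and $\prod_v(1-\beta_v)\ge k^{-r}$. In particular $\sum_v\beta_v\le r\ln k$.

*Proof.* Put $x_v=\deg(v)p^{r-1}$. Then $x_v\le\frac15\ln k$ and $\sum_vx_v\le\frac r5\ln k$.

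The number $\beta_v$ is a convex combination of $-\partial_v\ln g[\mathbf p]$ and the numbers $-\partial_v\ln g_c[\mathbf p]$ for $c\in L(v)$. Each of these has the form $(1-\rho)/(1-p+p\rho)$, where
$$
\rho=\frac{\mathbb E_\mu(g_c\mid v\in X)}{\mathbb E_\mu(g_c\mid v\notin X)}\le1,
$$
or $\rho$ is the same ratio for $g$. Harris's inequality gives
$$
\rho\ge(1-p^{r-1})^{\deg(v)}\ge\max\{1-x_v,\ (1-o(1))e^{-x_v}\}.
$$
Since $p=o(e^{-x_v})$, we obtain $1-\beta_v\ge\max\{1-2x_v,\frac12e^{-x_v}\}\ge e^{-4x_v}$. For the last step, consider $x_v\le1/4$ and $x_v>1/4$ separately. The claims follow. ∎

### 5.2. A complex integral

Let $\lambda$ be the law of $y_v=2pe^{i\varphi_v}$, where the angles are independent with density $(1+\cos\varphi)/(2\pi)$. Then $\mathbb E_\lambda y_v=p$ and $\mathbb E_\lambda y_v^j=0$ for $j\ge2$. In particular $\lambda$ is centered.

If each $F_c$ depends only on $X\cap V_c$, then
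$$
\mathbb E\prod_cF_c(X_c)=\mathbb E_\lambda\prod_cF_c[y]. \tag{9}
$$
By linearity it suffices to check this for $F_c(X)=\mathbf 1[S_c\subseteq X]$ with $S_c\subseteq V_c$. Both sides then equal $p^{\sum_c|S_c|}$ if the $S_c$ are pairwise disjoint, and $0$ otherwise.

**Lemma 10.** The differences $Q(L)-\mathbb E_\lambda[\mathbf 1_{\mathcal G}e^{\Phi_1}]$ and $Q(L_0)-\mathbb E_\lambda[\mathbf 1_{\mathcal G}e^{\Phi_0}]$ are negligible.

*Proof.* We treat $L$; the proof for $L_0$ is the same. Put $b_c=1-g_c$, $J=\lceil\ln^2k\rceil$ and $q=2J+2$.

Order the edges, and classify each set by the first edge inside $V_c$ that it contains. This gives
$$
b_c[y]=\sum_{e\in E,\ e\subseteq V_c}y^eF_{c,e}[y],
$$
where each $F_{c,e}$ is a $0/1$ function that does not depend on the coordinates in $e$. Since $3q\sigma^2\le1$, Lemma 8 and Parseval's identity give $\|F_{c,e}[y]\|_q\le1$ under $\lambda$. Thus $R=\sum_c|b_c[y]|$ satisfies
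$$
\|R\|_q\le km(2p)^r\le M:=2^r\ln k.
$$

Let $s_j$ be the $j$th elementary symmetric polynomial in the numbers $b_c[y]$, so that $|s_j|\le R^j/j!$. Put $T=\sum_{j\le J}(-1)^js_j$. By (9) and the Bonferroni inequalities,
$$
|Q(L)-\mathbb E_\lambda T|\le\mathbb E_\lambda s_{J+1}\le M^{J+1}/(J+1)!,
$$
which is negligible.

The event $\mathcal G'=\mathcal G\cap\{R\le2M\}$ has overwhelming probability, because $\Pr(R>2M)\le2^{-q}$. On $\mathcal G'$ we have $|T-e^{\Phi_1}|\le\sum_{j>J}(2M)^j/j!$, which is negligible.

Finally, $\|T\|_2\le e^M=k^{O(1)}$. By (8) and Lemma 9, also $|\mathbf 1_{\mathcal G}e^{\Phi_1}|\le k^{O(1)}$ on the support of $\lambda$. By Cauchy–Schwarz, the complement of $\mathcal G'$ contributes negligibly to both expectations. ∎

Put $F_\theta=\Gamma e^{N_\theta}$ on $\mathcal G$, and $F_\theta=0$ elsewhere. We have $e^{\Phi_1}-e^{\Phi_0}=\int_0^1\Gamma e^{\Phi_\theta}\,d\theta$. So, up to a negligible error,
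$$
Q(L)-Q(L_0)=\int_0^1e^{\Phi_\theta(\mathbf p)+\sum_v\beta_v}\,I_\theta\,d\theta,\qquad
I_\theta=\operatorname{Re}\,\mathbb E_\lambda\Big[F_\theta\,e^{-k\sum_v\beta_vy_v}\Big]. \tag{10}
$$
The factor multiplying $I_\theta$ is at least $1/k$. It remains to prove $I_\theta\ge k^{-O(1)}$.

### 5.3. Extrapolation

**Lemma 11.** For every fixed $B$ there is $D=D(r,B)$ with the following property. For large $k$ and every $\theta$, some polynomial $\Pi_\theta(y)$ with real coefficients and degree at most $D$ satisfies $\mathbb E|F_\theta-\Pi_\theta|\le k^{-B}$ under every admissible law.

*Proof.* Fix a large integer $d$. In the formulas for $\Gamma$ and $N_\theta$, replace each $u_c$ (for both $L$ and $L_0$) by its part $u_c'$ with $|S|\le d$. In $\Gamma e^{N_\theta}$, also replace $\log(1+\cdot)$ and $\exp$ by their Taylor polynomials of degree $d$. The result is a polynomial $\Pi_\theta$ of degree at most $d^2+d^3$.

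By Lemma 8 and (7), with overwhelming probability $y\in\mathcal G$ and $|u_c-u_c'|\le k^{-d/4}$ for all $c$. On this event $|u_c|\le k^{-1/40}$, so each logarithm is approximated within $O(k^{-d/40})$. There are $k^{O(1)}$ logarithms, and $|N_\theta|\le2k^{-0.05}$. Hence, for large $d$,
$$
|F_\theta-\Pi_\theta|\le k^{O(1)-d/40},
$$
where the $O(1)$ does not depend on $d$.

On the whole support of an admissible law we have $|\xi_v|\le1$, and so $|F_\theta|+|\Pi_\theta|\le k^{O_d(1)}$. The exceptional event therefore contributes negligibly. Choose $d$ large in terms of $r$ and $B$. ∎

Apply Lemma 11 with $B=A+4r+2$. Choose a constant $K=K(D)\ge2$ such that every real polynomial $\psi$ of degree at most $D$ satisfies
$$
|\psi(0)-\psi(1)|\le\tfrac1{18}\max_{1\le s\le K}|\psi(s)|. \tag{11}
$$
Such a $K$ exists. Indeed, by equivalence of norms, the derivative of $t\mapsto\psi(Kt)$ on $[0,1]$ is at most $O_D(1)$ times the maximum modulus of this function on $[1/2,1]$.

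Fix $\theta$ and put $z_v=p/(1-\beta_v)$, so that $p\le z_v\le2k^{-4/5}$. In each monomial of $\Pi_\theta$, replace the full power $y_v^j$ of each variable that occurs by $z_v^js^{j-1}$. This gives a polynomial $\psi(s)$ of degree at most $D$. We interpret its value at $s=0$ and its values on $[1,K]$.

**At $s=0$.** The expectation $\mathbb E_\lambda[y_v^je^{-k\beta_vy_v}]$ equals $1-\beta_v$ for $j=0$, equals $(1-\beta_v)z_v$ for $j=1$, and vanishes for $j\ge2$. Also $|e^{-k\sum_v\beta_vy_v}|\le k^{2r}$ on the support of $\lambda$. Therefore
$$
I_\theta\ge\psi(0)\prod_v(1-\beta_v)-k^{2r-B}. \tag{12}
$$

**For $1\le s\le K$.** Let $\nu_s$ be the product law in which $y_v=sz_v$ with probability $1/s$, and $y_v=0$ otherwise. Its mean is $z$, and $\psi(s)=\mathbb E_{\nu_s}\Pi_\theta$. Replacing the probability $1/s$ by $(1-\beta_v)/s$ gives a centered law. By Lemma 9, $\nu_s$ is at most $k^r$ times that law, so it is admissible. Hence
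$$
|\psi(s)-\mathbb E_{\nu_s}F_\theta|\le k^{-B}.
$$

For $y\in\mathcal G\cap[0,1]^V$ we have $g[y]=1-o(1)$ and $0\le W(y)\le1-g[y]$. Thus
$$
F_\theta(y)=e^{N_\theta}\,k\ln\Big(1+\frac{W(y)}{g[y]}\Big)=(1+o(1))\,kW(y). \tag{13}
$$
Put $\Omega=kW(z)$. The Bernoulli law with parameter $z_v$ is at least $1-\beta_v$ times the one with parameter $p$. So Lemmas 4 and 9 give $\Omega\ge k^{-r-A}$.

By separate concavity, $\mathbb E_{\nu_s}W(y)\le W(z)$. Together with (13) and $W\ge0$, this gives
$$
|\psi(s)|\le3\Omega\qquad(1\le s\le K).
$$
The law $\nu_1$ is the point mass at $z$. Since it is admissible, $z\in\mathcal G$, and (13) gives $\psi(1)\ge\Omega/3$. Now (11) gives $\psi(0)\ge\Omega/6$. By (12),
$$
I_\theta\ge k^{-2r-A}\big(\tfrac16-k^{-2}\big).
$$
By (10), $Q(L)>Q(L_0)$. Together with Section 4, this proves Theorem 1(a). ∎

## 6. Proof of Theorem 2

Let $L$ minimize $P(G,L)$ among $k$-assignments. Put $d(uv)=|L(u)\setminus L(v)|$, and suppose for a contradiction that $\sum_ed(e)^2>0$. Set
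$$
q=k-\Delta-1,\qquad y=(\Delta-1)/q\le1/3.4.
$$

For distinct colors $a,b$, put $A=V_a\setminus V_b$, $B=V_b\setminus V_a$ and $C=V_a\cap V_b$, with $V_c$ as before. Form $L'$ by replacing $b$ with $a$ in the lists of the vertices in $B$.

A *chain* of a coloring is a component of the subgraph induced by the vertices colored $a$ or $b$. Consider the colorings in which no chain meets both $A$ and $B$. Swapping $a$ and $b$ on the chains that meet $B$ is a bijection between such $L$-colorings and such $L'$-colorings. Let $Z$ be their number. It is positive, since a greedy coloring can avoid $a$ and $b$.

**Upper bound for $L'$.** Let $\mathcal P_{ab}$ be the set of paths of even length from $A$ to $B$ with interior in $C$. In every $L'$-coloring not counted by $Z$, one of these paths is colored $a,b,a,\dots,a$. We forbid these patterns one path at a time.

Take a coloring that shows the pattern on the current path, of length $\ell$, and on no earlier path. Recolor the path's vertices in order, properly and avoiding $a,b$. Each vertex has at least $q$ choices: an endpoint has only one of $a,b$ in its list, and an interior vertex still has a neighbor colored $a$ or $b$. The result shows neither the current pattern nor an earlier one, and it determines the original coloring. So forbidding this pattern divides the count by at most $1+q^{-\ell-1}$. Hence
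$$
\ln\frac{P(G,L')}{Z}\le\sum_{\pi\in\mathcal P_{ab}}q^{-\operatorname{length}(\pi)-1}. \tag{14}
$$

**Lower bound for $L$.** For the edges $uv$ with $u\in A$ and $v\in B$, forbid the color pair $(a,b)$ one edge at a time. All colorings counted by $Z$ survive. At every stage, a color at one vertex excludes at most one color from the list of each neighbor.

Let $uv$ be the current edge. Take a uniformly random coloring of $G-u-v$ satisfying the constraints imposed so far. It extends by $(a,b)$ provided each vertex $x$ avoids a specified set of at most $j_x$ colors, where $j_x$ is the number of its neighbors in $\{u,v\}$. Given all other colors, $x$ has at least $k-\Delta+j_x$ choices. Imposing the conditions one vertex at a time, we see that the extension is possible with probability at least
$$
\prod_x\Big(1+\frac{j_x}{k-\Delta}\Big)^{-1}\ge e^{-2y}.
$$
Every coloring of $G-u-v$ has at most $k^2$ extensions. So each step removes a fraction at least $k^{-2}e^{-2y}$ of the remaining colorings. Writing $e(A,B)$ for the number of edges between $A$ and $B$, we get
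$$
\ln\frac{P(G,L)}Z\ge k^{-2}e^{-2y}\,e(A,B). \tag{15}
$$

**Summing over colors.** By minimality, the right side of (15) is at most that of (14). Sum this inequality over ordered pairs $(a,b)$. We have $\sum_{a,b}e(A,B)=2\sum_ed(e)^2$.

If $v_0\cdots v_\ell\in\mathcal P_{ab}$, then $b\in L(v_1)\setminus L(v_0)$ and $a\in L(v_{\ell-1})\setminus L(v_\ell)$. A directed path with end edges $e,f$ is thus counted at most $d(e)d(f)\le\frac12(d(e)^2+d(f)^2)$ times. Each edge begins at most $2(\Delta-1)^{\ell-1}$ directed paths of length $\ell$, and ends at most that many. Dividing by $2\sum_ed(e)^2$ gives
$$
k^{-2}e^{-2y}\le\sum_{\ell=2,4,\dots}\frac{(\Delta-1)^{\ell-1}}{q^{\ell+1}}=\frac{\Delta-1}{q^3(1-y^2)}.
$$
However, $y\le1/3.4$ implies $(1-y^2)e^{-2y}>\frac12$, while
$$
\frac{k^2(\Delta-1)}{q^3}\le\frac{(4.4\Delta)^2(\Delta-1)}{(3.4\Delta-1)^3}\le\frac{4.4^2}{3.4^3}<\frac12.
$$
This contradiction shows that every minimizer is constant on every edge. ∎

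## 7. Proof of Theorem 3

By Theorem 2 we may assume $r\ge3$. We interpolate between two vertex-subset expansions, as Zhang and Dong [15] do for graphs. The new ingredient is estimate (17), whose constants do not depend on $r$.

Work in the ring $\mathbb R[x_v:v\in V]/(x_v^2:v\in V)$. Let $I=\sum_Xx^X$, summed over the sets $X$ containing no edge, and write $\log I=\sum_S\kappa(S)x^S$. Then $\kappa=1$ on singletons, $\kappa=-1$ on edges, and $\kappa=0$ on all other sets of size at most $r$.

Put $d(S)=k-|\bigcap_{v\in S}L(v)|$. Multiplying the restrictions of $I$ to the sets $V_c$ gives
$$
P(H,L)=[x^V]\exp\Big(\sum_{S\ne\emptyset}\kappa(S)(k-d(S))x^S\Big).
$$
For $0\le t\le1$ and $A\subseteq V$, define
$$
z_t(S)=\kappa(S)\,\frac{k-t\,d(S)}{k^{|S|}},\qquad Q_t(A)=\sum_{\mathcal F}\prod_{S\in\mathcal F}z_t(S),
$$
where $\mathcal F$ runs over families of disjoint subsets of $A$, each of size at least $r$. Then $Q_0(V)=P(H,k)/k^n$ and $Q_1(V)=P(H,L)/k^n$. From now on all sets $S$ have size at least $r$.

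**Coefficient bounds.** Write $\phi(x)=e^x/(2-e^x)=\sum_jM_jx^j/j!$. Say that $U$ *splits* $S$ if $\emptyset\ne U\cap S\ne S$. We claim that if $U$ splits $S$ and $|S|=r+j$, then
$$
|\kappa(S)|\le M_j\cdot\#\{e\in E:e\subseteq S,\ U\text{ splits }e\}. \tag{16}
$$
The coefficient $\kappa(S)$ depends only on $H[S]$. If we delete the edges split by $U$, then $I$ factors and this coefficient is zero. Restore the edges one at a time. Restoring $e$ changes $I$ to $I-x^eI'$, where $I'$ has coefficients in $\{0,1\}$. Since $(x^e)^2=0$, this changes $\log I$ by $-x^eI'/I$. Now $I'/I=I'\sum_i(1-I)^i$ is dominated coefficientwise by $\phi(\sum_vx_v)$, whose coefficient at $x^{S\setminus e}$ is $M_j$. This proves (16).

Counting pairs $(v,c)$ with $v\in S$ and $c\in L(v)$ shows that
$$
|S|\,d(S)=\sum_{c:\ V_c\text{ splits }S}|V_c\cap S|.
$$
If $V_c$ splits an edge $e\subseteq S$, then $|V_c\cap S|\le(j+1)|V_c\cap e|$. Apply (16) with each $V_c$ that splits $S$, and then apply the same counting identity to $e$. This gives
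$$
d(S)|\kappa(S)|\le\frac{M_j}{|S|}\sum_{e\subseteq S}\ \sum_{c:\ V_c\text{ splits }e}|V_c\cap S|\le(j+1)M_j\sum_{e\subseteq S}d(e). \tag{17}
$$

**Ratio bounds.** Put $\varepsilon=1/(40r)$, $\Lambda=1/(1-\varepsilon)$ and $x=\Lambda n/k$. Then $x\le0.101$ and $\Lambda^r\le40/39$. Direct evaluation at $0.101$ gives
$$
\phi(x)<1.24,\qquad\sum_{j\ge1}(j+1)M_j\frac{x^j}{j!}=\phi(x)+x\phi'(x)-1<0.52.
$$
By (16) with $U=\{v\}$, and since $r\ge3$,
$$
\sum_{S\ni v}|z_t(S)|\Lambda^{|S|-1}\le\deg(v)\Big(\frac\Lambda k\Big)^{r-1}\phi(x)\le\frac{x^{r-1}}{(r-1)!}\,\phi(x)\le\varepsilon.
$$
For $v\in A$ we have the recursion
$$
Q_t(A)=Q_t(A\setminus\{v\})+\sum_{v\in S\subseteq A}z_t(S)\,Q_t(A\setminus S).
$$
Induction on $|A|$ now gives $Q_t(A)>0$ and $|Q_t(A)/Q_t(A\setminus\{v\})-1|\le\varepsilon$. Hence
$$
\Lambda^{-|S|}\le\frac{Q_t(V\setminus S)}{Q_t(V)}\le\Lambda^{|S|}.
$$

**Conclusion.** Differentiate in $t$, separate the edges from the larger sets, and use (17):
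$$
\frac{d}{dt}\ln Q_t(V)=-\sum_S\frac{\kappa(S)d(S)}{k^{|S|}}\,\frac{Q_t(V\setminus S)}{Q_t(V)}
\ge\frac{\Lambda^{-r}-0.52\Lambda^r}{k^r}\sum_{e\in E}d(e)\ge\frac{0.4}{k^r}\sum_{e\in E}d(e).
$$
If $L$ is nonconstant on some edge, the last sum is positive. Integrating over $0\le t\le1$ gives $P(H,L)>P(H,k)$. ∎
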